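\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{Lattice points with distinct directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point set has distinct directions if no two of the segments joining its
points are parallel. We construct such sets in the grid $\{1,\dots,n\}^d$
with $\Omega(n^{(d-3)/2})$ points for odd $d$, and with almost as many for
even $d$. There can be no more than $O(n^{d^2/(2d+1)})$. This determines
the exponent in the $d$-dimensional form of a problem of Erd\H os, Graham,
Ruzsa and Taylor up to a bounded additive term. We also find
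$\Omega(n^{3d/7})$ grid points with no four on a plane, for every $d\ge7$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

P. Erd\H os, R. Graham, I. Ruzsa and H. Taylor \cite{EGRT} studied the case
$d=2$ of the following problem (see also \cite[Section 10.1]{BMP}).
\emph{How many points can be selected from a $d$-dimensional grid of side
$n$ so that no two of the segments joining them are parallel?} Segments on
a common line count as parallel, so three collinear points are excluded,
as are the vertices of a trapezoid. In the plane they proved the upper
bound $O(n^{4/5})$, and Z. Zhang \cite{Z} obtained the lower bound
$n^{2/3-o(1)}$. In dimension $d$ a random selection gives the exponent
$d/3$, whereas counting differences shows that the exponent is at most
$d/2$. We prove that the second value is the right one, apart from a term
that stays bounded as $d$ grows.

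Put $[n]=\{1,\dots,n\}$. We say that a set has \emph{distinct directions}
if it has the above property, and we write $g_d(n)$ for the largest size of
such a subset of $[n]^d$. The letters $c_d$ and $C_d$ stand for positive
constants depending only on $d$, not always the same ones.

Our main result is a lower bound on $g_d(n)$.

\begin{theorem}
If $d\ge5$ is odd, then
\[
g_d(n)\ge c_d\,n^{\frac{d-3}{2}}.
\]
If $d\ge6$ is even, then
\[
g_d(n)\ge c_d\,n^{\frac{d-3}{2}-\frac{3}{2(d-1)}}.
\]
\end{theorem}

It should be compared with the next estimate, which is the planar bound of
\cite{EGRT} carried over to $d$ dimensions. We claim no novelty for it and
include its short proof for completeness.

\begin{theorem}
For every $d\ge2$ we have
\[
g_d(n)\le C_d\,n^{\frac{d^2}{2d+1}}
=C_d\,n^{\frac d2-\frac14+\frac1{8d+4}}.
\]
\end{theorem}

The exponents in Theorems 1 and 2 differ by $5/4+O(1/d)$. Let $V_d(N)$ be
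the least value of $n^d$ for which $[n]^d$ contains $N$ points with distinct
directions. Solving the two inequalities for $n^d$, we find that the growth
exponent of $V_d(N)$ is $2+\Theta(1/d)$.

\begin{corollary}
For every $d\ge5$ we have
\[
c_d\,N^{2+\frac1d}\le V_d(N)\le C_d\,N^{2+\frac6{d-4}}.
\]
\end{corollary}

\begin{remark}
For $d\ge3$ the grid contains $O(n^{3d})$ pairs of parallel segments and
$O(n^{2d})$ collinear triples. Selecting points at random and deleting one
point from each of these configurations therefore yields
$g_d(n)\ge c_dn^{d/3}$, that is, $V_d(N)\le C_dN^3$. This is the random
bound mentioned above.
\end{remark}

\begin{remark}
We do not determine the exact exponent of $g_d(n)$ for any single $d$, and
our construction gives nothing new in the plane.
\end{remark}

One may impose the stronger condition that no four of the points lie on a
two-dimensional plane. For $d\ge3$, let $a_d(n)\le g_d(n)$ be the
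corresponding maximum.

\begin{theorem}
For every $d\ge7$ we have
\[
a_d(n)\ge c_d\,n^{3d/7}.
\]
\end{theorem}

\begin{remark}
Theorem 3 also bounds $g_d(n)$ from below. Theorem 1 gives the larger
exponent precisely when $d\ge23$.
\end{remark}

In Section 2 we first show how to move a configuration from the group
$\Z^m\times\F_p^r$ into the grid without creating new affine dependences
(see Lemma). This is an affine counterpart of a lemma of B\'ar\'any, Harcos,
Pach and Tardos \cite{BHPT}, who lifted a finite projective space to short
lattice vectors in order to find lattice points in general position.

The configuration used for Theorem 1 combines a parabola over a finite
field, as in the Sidon sets of Erd\H os and Tur\'an \cite{ET}, with the
sphere of Behrend \cite{Be}. Ruzsa \cite{R} combined these two devices to
avoid a single linear equation in four variables, with a loss depending on
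its coefficients. Here we must avoid all equations
$\alpha(z_1-z_2)=\beta(z_3-z_4)$ at once, and $\alpha,\beta$ may be as large
as $n-1$. The parabola turns each of them into one and the same congruence,
with coefficients $\pm1$. A single sphere of fixed dimension then deals with
all of them, and a suitable choice of basis saves one more coordinate.

Theorem 2 is proved in Section 3. In Section 4 we deduce Theorem 3 by
applying the Lemma to a known linear code.

The problem of avoiding $k+2$ grid points on a $k$-dimensional affine
subspace was studied by P. Brass and C. Knauer \cite{BK} and by H. Lefmann
\cite{L}. For $k=2$, the lower bounds we know of in this line of work have
exponent at most $d/3+O(1)$. A. Suk and J. Zeng \cite{SZ} proved that
$a_d(n)=O(n^{d^2/(2d+1)})$, the exponent being that of Theorem 2. Sets of
integers avoiding several equations of the form
$\alpha(z_1-z_2)=\beta(z_3-z_4)$ were investigated by J. Cilleruelo and
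C. Timmons \cite{CT}.

\section{Proof of Theorem 1}

We begin with the transfer to the grid.

\begin{lemma}
Let $0\le m<d$, $r\ge1$ and $B\ge1$ be integers with $B^m\le n$, let $p>n$
be a prime, and put $V=(nB)^mp^r$. For every set
\[
T\subseteq[nB]^m\times\F_p^r\subseteq\Z^m\times\F_p^r
\]
there are a set $S\subseteq[n]^d$ and an injection $\phi\colon S\to T$ with
the following properties.
\begin{enumerate}
\item[(i)] $|S|\ge c_d\,|T|\min(1,n^d/V)$.
\item[(ii)] If $z_1,\dots,z_k\in S$ and the integers $b_1,\dots,b_k$ satisfy
$\sum b_i=0$ and $\sum b_iz_i=0$, then $\sum b_i\phi(z_i)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma]
For $y=(y_1,\dots,y_d)\in\Z^d$, let
\[
\pi_1(y)=(y_1+By_2,\;y_2+By_3,\;\dots,\;y_m+By_{m+1})\in\Z^m.
\]
A vector in the kernel of $\pi_1$ is determined by $y_{m+1},\dots,y_d$, and
it satisfies $y_1=(-B)^my_{m+1}$. If it lies in the open cube $Q=(-n,n)^d$,
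then $|y_{m+1}|<n/B^m$. Since $n/B^m\ge1$, the number of kernel vectors in
$Q$ is at most
\[
\frac{3n}{B^m}\,(2n)^{d-m-1}\le\frac{3^dn^d}{(nB)^m}.
\]

Choose a homomorphism $\pi_2\colon\Z^d\to\F_p^r$ uniformly at random. As
$p>n$, a non-zero integer vector in $Q$ is non-zero modulo $p$, so $\pi_2$
sends it to $0$ with probability $p^{-r}$. Hence we can fix $\pi_2$ so that
the kernel of $\pi=(\pi_1,\pi_2)$ has at most $1+3^dn^d/V$ points in $Q$,
including the origin. Differences of points of $[n]^d$ belong to $Q$, so no
fibre of $\pi$ has more than this many points in $[n]^d$. The image
$U=\pi([n]^d)$ therefore satisfies
\begin{equation}\label{image}
|U|\ge\frac{n^d}{1+3^dn^d/V}\ge\frac{\min(n^d,V)}{1+3^d}.
\end{equation}

We have $U\subseteq[2nB]^m\times\F_p^r$. Thus the differences $u-s$, where
$u\in U$ and $s\in T$, take at most $(3nB)^mp^r=3^mV$ values. One of these
values, say $t$, occurs for at least $|U||T|/(3^mV)$ pairs $(u,s)$. For each
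of these pairs pick one point $z\in[n]^d$ with $\pi(z)=u$. Let $S$ be the
set of the chosen points, and put $\phi(z)=\pi(z)-t$.

The map $\phi$ is an injection into $T$, and (i) follows from
\eqref{image}. Under the assumptions of (ii),
\[
\sum b_i\phi(z_i)=\pi\Bigl(\sum b_iz_i\Bigr)-\Bigl(\sum b_i\Bigr)t=0.
\qedhere
\]
\end{proof}

We turn to the construction. Set
\[
m=\lceil d/2\rceil,\qquad
B=\bigl\lfloor n^{\frac{d}{2m-1}-1}\bigr\rfloor,\qquad L=nB.
\]
Thus $B=1$ for odd $d$, and $B=\lfloor n^{1/(d-1)}\rfloor$ for even $d$. In
both cases $3\le m<d$, $B^m\le n$, and
\begin{equation}\label{side}
\tfrac12\,n^{\frac d{2m-1}}\le L\le n^{\frac d{2m-1}}.
\end{equation}
By Bertrand's postulate there is a prime $p$ with $2L<p\le4L$. Let $K$ be
the field with $p^m$ elements, and let $\Tr$ and $\Nm$ denote the trace and
the norm from $K$ to $\F_p$.

\begin{claim}
There are an element $\gamma\in K\setminus\{0\}$ and a basis
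$e_1,\dots,e_m$ of $K$ over $\F_p$ such that
\[
\Tr\bigl(\gamma(t_1e_1+\dots+t_me_m)^2\bigr)=t_1^2+\dots+t_m^2
\qquad(t_1,\dots,t_m\in\F_p).
\]
\end{claim}

\begin{proof}[Proof of Claim]
Fix any basis of $K$. The bilinear form $\Tr(\xi\eta)$ is non-degenerate, so
its determinant $\delta$ in this basis is not zero. Multiplication by
$\gamma$ has determinant $\Nm(\gamma)$, whence the form
$\Tr(\gamma\xi\eta)$ has determinant $\Nm(\gamma)\delta$. The norm is
surjective, so we may take $\Nm(\gamma)=\delta$. Over a finite field of odd
characteristic, a symmetric bilinear form whose determinant is a non-zero
square has an orthonormal basis \cite[Chapter IV, \S1.7]{S}. Such a basis
has the required property.
\end{proof}

For $x=(t_1,\dots,t_m)\in\Z^m$ write $\bar x=t_1e_1+\dots+t_me_m\in K$. The
map $x\mapsto\bar x$ is additive, and its kernel is $p\Z^m$.

The squared Euclidean length $|x|^2$ takes at most $mL^2$ values on $[L]^m$.
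Hence some sphere centered at the origin contains a set $X\subseteq[L]^m$
with
\begin{equation}\label{sphere}
|X|\ge L^{m-2}/m.
\end{equation}
Fix $x_0\in X$. By the Claim, $\Tr(\gamma\bar x^2)$ is the residue of
$|x|^2$ modulo $p$, so it is the same for all $x\in X$. Consequently
$\bar x^2-\bar x_0^2$ lies in the $(m-1)$-dimensional subspace
\[
H=\{\xi\in K:\Tr(\gamma\xi)=0\}.
\]
We identify $H$ with $\F_p^{m-1}$ and apply the Lemma, with $r=m-1$, to
\[
T=\{(x,\;\bar x^2-\bar x_0^2):x\in X\}\subseteq[L]^m\times H.
\]
By \eqref{side} we have $V=L^mp^{m-1}\le4^{m-1}L^{2m-1}\le4^{m-1}n^d$. In
view of (i), \eqref{side} and \eqref{sphere}, the resulting set
$S\subseteq[n]^d$ satisfies
\[
|S|\ge c_d\,n^{\frac{d(m-2)}{2m-1}}.
\]
For odd $d$ the exponent is $(d-3)/2$. For even $d$ it is
\[
\frac{d(d-4)}{2(d-1)}=\frac{d-3}2-\frac3{2(d-1)}.
\]

It remains to check that $S$ has distinct directions. Let
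$z_1,z_2,z_3,z_4\in S$ with $z_1\ne z_2$ and $z_3\ne z_4$, and suppose that
the segments $z_1z_2$ and $z_3z_4$ are parallel. We must show that they
coincide. After interchanging $z_3$ and $z_4$ if necessary, we have
\[
\alpha(z_1-z_2)=\beta(z_3-z_4)
\]
for some coprime positive integers $\alpha$ and $\beta$. Let $x_i\in X$ be
the first component of $\phi(z_i)$. Since $\phi$ is injective and a point of
$T$ is determined by its first component, $x_i=x_j$ holds if and only if
$z_i=z_j$. Property (ii) gives
\begin{align}
\alpha(x_1-x_2)&=\beta(x_3-x_4)&&\text{in }\Z^m,\label{lin}\\
\alpha(\bar x_1^2-\bar x_2^2)&=\beta(\bar x_3^2-\bar x_4^2)
&&\text{in }K.\label{quad}
\end{align}

As $\alpha$ and $\beta$ are coprime, \eqref{lin} implies that
\[
x_1-x_2=\beta w,\qquad x_3-x_4=\alpha w
\]
for a non-zero vector $w\in\Z^m$. All coordinates of these two differences
are smaller than $L$ in absolute value. Hence $\alpha$, $\beta$ and the
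coordinates of $w$ are smaller than $p$ in absolute value, and
$\alpha\beta\bar w$ is a non-zero element of $K$. Factoring the differences
of squares, we can rewrite \eqref{quad} as
\[
\alpha\beta\bar w\,(\bar x_1+\bar x_2-\bar x_3-\bar x_4)=0.
\]
Since $K$ is a field, it follows that
\begin{equation}\label{mid}
x_1+x_2-x_3-x_4\equiv0\pmod p.
\end{equation}
The coordinates of the left hand side are smaller than $2L<p$ in absolute
value, so $x_1+x_2=x_3+x_4$.

The segments $x_1x_2$ and $x_3x_4$ thus have a common midpoint, and both are
parallel to $w$. Their endpoints therefore lie on one line in
$\mathbb R^m$. This line meets the sphere containing $X$ in at most two
points, so $\{x_1,x_2\}=\{x_3,x_4\}$. Hence $\{z_1,z_2\}=\{z_3,z_4\}$, and
Theorem 1 is proved.

\section{Proof of Theorem 2}

Let $S\subseteq[n]^d$ be a set of $N\ge2$ points with distinct directions,
and put $G=\lfloor(N/2)^{1/d}\rfloor$. Then
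\begin{equation}\label{G}
\tfrac12(N/2)^{1/d}\le G\le n.
\end{equation}
Consider the triples $(g,u,v)$ in which $g$ is an integer with
$G/2<g\le G$, and $u,v$ are different points of $S$ that are congruent
modulo $g$. There are at least $G/2$ values of $g$. For each of them $S$
splits into at most $g^d\le N/2$ residue classes, so by the Cauchy--Schwarz
inequality the number of ordered pairs $(u,v)$ is at least
\[
N^2/g^d-N\ge N.
\]
Altogether we have at least $NG/2$ triples.

Assign the integer vector $(u-v)/g$ to the triple $(g,u,v)$. Its direction
determines $\{u,v\}$, its orientation determines the order of $u$ and $v$,
and then its length determines $g$. Thus different triples receive different
vectors. All these vectors lie in $[-2n/G,2n/G]^d$, whence
\[
NG/2\le(4n/G+1)^d\le(5n/G)^d.
\]
Together with \eqref{G}, this yields $N^{2+1/d}\le C_dn^d$, which is the
assertion.

\section{Proof of Theorem 3}

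Take a prime $p$ with $n^{d/7}<p\le2n^{d/7}$. Since $d\ge7$, we have $p>n$.
Let $K$ be the field with $p^3$ elements, and consider the set
\[
T=\bigl\{(\xi,\;\xi^{1+p},\;\xi^{1+p+p^2}):\xi\in K\bigr\}
\subseteq K\times K\times\F_p\cong\F_p^7 .
\]
This configuration is known in coding theory, where it gives linear codes of
minimum distance at least $5$; see A. Betten \cite{Bet}. The ratio $7/3$
already appears in the double-error-correcting codes of I. Dumer \cite{D}.
We verify the property that we need.

\begin{claim}
Any four different points of $T$ are affinely independent over $\F_p$.
\end{claim}

\begin{proof}[Proof of Claim]
Let the points correspond to $\xi_1,\dots,\xi_4\in K$, and let
$b_1,\dots,b_4\in\F_p$ be the coefficients of an affine dependence between
them. Then
\begin{equation}\label{multi}
\sum_{i=1}^4b_i\,F\bigl(\xi_i,\xi_i^p,\xi_i^{p^2}\bigr)=0
\end{equation}
holds when $F(Y_0,Y_1,Y_2)$ is one of the monomials $1$, $Y_0$, $Y_0Y_1$ and
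$Y_0Y_1Y_2$. Raising \eqref{multi} to the $p$-th power fixes the $b_i$ and
permutes the three variables cyclically. Hence \eqref{multi} holds for all
eight square-free monomials, and so for all their linear combinations over
$K$. Take
\[
F=(Y_0-\xi_2)\bigl(Y_1-\xi_3^p\bigr)\bigl(Y_2-\xi_4^{p^2}\bigr).
\]
Now \eqref{multi} reduces to
\[
b_1(\xi_1-\xi_2)(\xi_1-\xi_3)^p(\xi_1-\xi_4)^{p^2}=0,
\]
so $b_1=0$. By symmetry, all the $b_i$ vanish.
\end{proof}

Apply the Lemma to $T$ with $m=0$, $r=7$ and $B=1$. Here
$V=p^7\le2^7n^d$, so we obtain a set $S\subseteq[n]^d$ with
\[
|S|\ge c_d\,p^3\ge c_d\,n^{3d/7}.
\]
Four coplanar points of $S$ would satisfy an affine dependence whose
coefficients are integers with greatest common divisor $1$. These
coefficients do not all vanish modulo $p$. By (ii), four different points of
$T$ would then be affinely dependent, contrary to the Claim. This proves
Theorem 3.

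\section{Epilogue}

Theorem 3 and the bound of Suk and Zeng leave the following question open.
\emph{Are there $n^{d/2-o(d)}$ points in $[n]^d$ with no four on a plane,
where $n$ is large in terms of $d$?}

Theorem 1 shows that a negative answer cannot come from parallel segments
alone. An upper bound for $a_d(n)$ with an exponent below $d/2-2$ would have
to make use of quadrilaterals that are not trapezoids.

These are also the quadrilaterals that our construction does not control.
Suppose that four points of the parabola satisfy an affine dependence with
coefficients $b_1,\dots,b_4$, none of them divisible by $p$. Their
differences then give a zero of a binary quadratic form whose discriminant
is $b_1b_2b_3b_4$, up to a square factor. For a trapezoid this product is
$(\alpha\beta)^2$, and the linear factor that matters is the left hand side
of \eqref{mid}. In general the product may be a square modulo $p$ without
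being the square of an integer. The linear factors then need not have small
coefficients, and the step from a congruence to an equation is no longer
available.

\end{document}
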